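\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dmin}{d_{\min}}
\newcommand{\drim}{d_{\mathrm{rim}}}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\rot}{rotate}
\DeclareMathOperator{\sgn}{sgn}

\title[Carries and the smallest quantum degree]
{Carries and the Smallest Degree\\ in Quantum Schubert Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yong proved that the terms of lowest degree in the rim hook formula for a
quantum product of Schubert classes on a Grassmannian never cancel completely.
We give a short proof of this theorem, and of the Fulton--Woodward formula for
that degree, by expanding a product of two alternants. The degree turns out to
be the least number of carries that occur when two sets of residues modulo $n$
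are added in pairs.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Fix positive integers $l$ and $k$, and put $n=l+k$. The small quantum
cohomology ring of the Grassmannian $Gr(l,\mathbb C^n)$ is a free
$\mathbb Z[q]$-module on the Schubert classes $\sigma_\lambda$, one for each
Young diagram $\lambda\subseteq l\times k$, that is, with at most $l$ rows and
$k$ columns. Throughout, $\lambda$ and $\mu$ are two such diagrams.

The quantum product $\sigma_\lambda*\sigma_\mu$ can be computed from the
Littlewood--Richardson coefficients $c_{\lambda,\mu}^\rho$. An
\emph{$n$-rim hook} of a partition $\rho$ is a connected skew diagram
$\rho/\tau$ with $n$ boxes and no $2\times2$ square, and its \emph{width} is
its number of columns. Strip such hooks from $\rho$ for as long as possible.
Write $\core_n(\rho)$ for what is left, $r_n(\rho)$ for the number of hooks
stripped, and $\epsilon(\rho)$ for the product of the signs $(-1)^{k-w}$ over
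their widths $w$. None of these depends on the choices made. Say that $\rho$
\emph{contributes} if $\rho_1\le k$, $c_{\lambda,\mu}^\rho\ne0$ and
$\core_n(\rho)\subseteq l\times k$. The rim hook formula of Bertram,
Ciocan-Fontanine and Fulton \cite{BCF} reads
\begin{equation}\label{rim}
\sigma_\lambda*\sigma_\mu=\sum_{\rho\text{ contributes}}
\epsilon(\rho)\,c_{\lambda,\mu}^\rho\,q^{r_n(\rho)}\,\sigma_{\core_n(\rho)}.
\end{equation}

Let $\dmin$ be the least exponent of $q$ in $\sigma_\lambda*\sigma_\mu$, and
let $\drim$ be the least value of $r_n(\rho)$ for a contributing $\rho$. (We
set $\min\emptyset=\infty$; both numbers will prove to be finite.) Clearly
$\drim\le\dmin$. The following theorem of Yong settled a question of Ram.

\begin{theorem}[\cite{Yong}]\label{yong}
The terms of \eqref{rim} with the smallest value of $r_n(\rho)$ have a nonzero
sum. That is, $\dmin=\drim$.
\end{theorem}

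The common value can be read from the diagrams. Let $\rot(\mu)$ be the image of
$\mu$ under the half-turn of the $l\times k$ rectangle, and let $\fd$ be the
largest $d\ge0$ for which $\lambda\cap\rot(\mu)$ contains a $d\times d$ square.

\begin{theorem}[Fulton and Woodward \cite{FW}]\label{fw}
$\dmin=\fd$.
\end{theorem}

Theorem~\ref{fw} was first proved with moduli spaces of stable maps. Buch
\cite{Buch} replaced these by the span of a rational curve. Yong obtained
$\drim\ge\fd$ from a criterion for the nonvanishing of a product of three
rectangular classes, and used Buch's argument for $\dmin\le\fd$. This route
needs the Littlewood--Richardson rule, associativity, and the nonnegativity of
the Gromov--Witten invariants. The shortest earlier approach to
Theorem~\ref{fw} that we know is that of Belkale \cite{Belkale} and Postnikov
\cite{Postnikov}. They use the cyclic symmetry of the quantum ring to turn the
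lowest term into a classical product, to which the classical nonvanishing
criterion applies. That argument sees the product only after cancellation, so
Theorem~\ref{yong} requires a separate bound on the partitions $\rho$.

Our proof of the two theorems uses none of these tools. Apart from
\eqref{rim}, which is the subject of Theorem~\ref{yong}, it needs only textbook
facts: a Schur polynomial is a quotient of alternants, the numbers
$c_{\lambda,\mu}^\rho$ are invariant under conjugation, and rim hooks can be
described as follows. For $\rho$ with $\rho_1\le k$ and conjugate $\rho'$, put
\[
S(\rho)=\{\rho'_j+k-j : 1\le j\le k\}.
\]
Then $\rho\subseteq l\times k$ exactly when $S(\rho)\subseteq\{0,\dots,n-1\}$,
and we have (see \cite[I.1, Example~8]{Macdonald} or \cite[\S2.7]{JK}):
\begin{itemize}
\item[(H)] Removing an $n$-rim hook from $\rho$ is the same as replacing some
$s\in S(\rho)$ by $s-n$, where $s-n\ge0$ and $s-n\notin S(\rho)$. If the hook
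has width $w$, then $w-1$ elements of $S(\rho)$ lie between $s-n$ and $s$.
\end{itemize}

Write $A=S(\lambda)=\{a_1>\dots>a_k\}$ and $B=S(\mu)=\{b_1>\dots>b_k\}$. A
\emph{matching} is a bijection from $A$ to $B$, viewed as a set of pairs
$(a,b)$. A pair is a \emph{carry} if $a+b\ge n$. Let $m$ be the least number of
carries in a matching. Both theorems follow from the next one, which is proved
in Section~2.

\begin{theorem}\label{carries}\leavevmode
\begin{itemize}
\item[(I)] If $\rho_1\le k$ and $c_{\lambda,\mu}^\rho\ne0$, then at least $m$
elements of $S(\rho)$ are $\ge n$.
\item[(II)] $\dmin\le m$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{yong} and~\ref{fw}]
If $\rho$ contributes, then every element of $S(\rho)$ is brought below $n$ in
passing to the core, and by (H) each hook moves one element. So
Theorem~\ref{carries} gives $m\le\drim\le\dmin\le m$. This proves
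Theorem~\ref{yong}.

For Theorem~\ref{fw} we check that $m=\fd$. Let $d\ge1$, and let
$1\le i,j\le k$ satisfy $i+j=k+d$. Columns $i-d+1,\dots,i$ of
$\lambda\cap\rot(\mu)$ contain a $d\times d$ square if and only if
$\lambda'_i+\mu'_j\ge l+d$, that is, $a_i+b_j\ge n$. If $\fd\ge1$, this holds
for some $i,j$ with $i+j=k+\fd$. Every matching pairs at least $i+j-k$ of
$a_1,\dots,a_i$ with elements among $b_1,\dots,b_j$, and these pairs are
carries. Hence $m\ge\fd$. There is no square of side $\fd+1$, so none of the
$k-\fd$ pairs $(a_i,b_j)$ with $i+j=k+\fd+1$ is a carry. Extending them to a
matching gives $m\le\fd$.
\end{proof}

Several ingredients of Section~2 are borrowed. Reading \eqref{rim} as
reduction modulo $n$ is due to Sottile \cite{Sottile} (see \cite[\S7]{Buch}),
and the model of the quantum ring by alternating polynomials is well known
(see \cite{GM}). The use of $k-d$ variables in the proof of (I) is an algebraic
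analogue of Buch's passage to $Gr(l+d,\mathbb C^n)$. The existence of a
matching determined by its sums modulo $n$ comes from Arsovski's proof of
Snevily's conjecture \cite{Arsovski}. Harcos, K\'arolyi and K\'os
\cite[Lemma~4]{HKK} isolate this fact and use it to show that a product of two
determinants is nonzero. Lemma~\ref{heavy} adds that such a matching can be
chosen with the fewest carries. The carries of this matching are closely
related to the winding pairs of Nakayashiki and Yamada \cite{NY}.

\section{Proof of Theorem~\ref{carries}}

For $\rho_1\le k$ and $S(\rho)=\{s_1>\dots>s_k\}$, let
$\Delta_\rho=\det(x_i^{s_j})_{1\le i,j\le k}$. Put
$\Delta=\Delta_\emptyset=\prod_{i<j}(x_i-x_j)$. The Schur polynomial of $\rho'$
in $x_1,\dots,x_k$ is $\Delta_\rho/\Delta$, and
$c_{\lambda',\mu'}^{\rho'}=c_{\lambda,\mu}^\rho$. Therefore
\begin{equation}\label{product}
\Delta_\lambda\Delta_\mu=\Delta F,\qquad\text{where}\quad
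F=\sum_{\rho_1\le k}c_{\lambda,\mu}^\rho\,\Delta_\rho .
\end{equation}
On the other hand, multiplying out the two determinants gives
\begin{equation}\label{expand}
\Delta_\lambda\Delta_\mu=\sum_M\sgn(M)\sum x_1^{e_1}\cdots x_k^{e_k}.
\end{equation}
Here $M$ runs over the matchings, and $\sgn(M)$ is the sign of $M$ as a
permutation of the indices. The inner sum runs over the $k!$ orderings of the
pairs of $M$, and $e_i$ is the sum of the $i$th pair. Both parts of the theorem
come from comparing \eqref{product} with \eqref{expand}.

\begin{proof}[Proof of \textup{(I)}]
Let $S(\rho)=\{s_1>\dots>s_k\}$ have exactly $d$ elements $\ge n$. We must find
a matching with at most $d$ carries, and may assume $d<k$. Put
\[
G=\det\bigl(x_i^{\,n-1-s_j}\bigr)_{d<i,j\le k}.
\]
Since $F$ is alternating, each term of $G$ contributes
$c_{\lambda,\mu}^\rho$ to the coefficient of
$x_1^{s_1}\cdots x_d^{s_d}(x_{d+1}\cdots x_k)^{n-1}$ in $GF$. So this
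coefficient is $(k-d)!\,c_{\lambda,\mu}^\rho\ne0$. Hence $GF$ lies outside the
ideal $J=(x_{d+1}^n,\dots,x_k^n)$ of the ring
$\mathbb Q(x_1,\dots,x_d)[[x_{d+1},\dots,x_k]]$.

In this ring $\Delta$ divides $G$. Indeed, its factors $x_i-x_j$ with $i\le d$
are units, and the product of the others divides $G$ because $G$ is alternating
in $x_{d+1},\dots,x_k$. Thus $\Delta F\notin J$. So some term of
\eqref{expand} has $e_{d+1},\dots,e_k<n$, and its matching has at most $d$
carries.
\end{proof}

For (II) we need a matching whose terms survive reduction modulo $n$. The
\emph{residue} of a pair $(a,b)$ is the remainder of $a+b$ on division by $n$.
Give a pair of residue $t$ the weight $3^t$, and give a matching the sum of the
weights of its pairs.

\begin{lemma}\label{heavy}
Between any two subsets $A,B\subseteq\{0,\dots,n-1\}$ of equal size there is
exactly one matching of greatest weight, and no matching has fewer carries.
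\end{lemma}

\begin{proof}
We use induction on $|A|$, the empty case being trivial. Choose
$(a,b)\in A\times B$ with the largest residue $t$. A matching that omits
$(a,b)$ contains pairs $(a,b')$ and $(a',b)$. Their residues are less than $t$,
because $b'\not\equiv b$ and $a'\not\equiv a\pmod n$. Exchange these two pairs
for $(a,b)$ and $(a',b')$.

The weight increases, since $3^t>2\cdot3^{t-1}$. The sum of the residues
changes by a multiple of $n$, and the change is at least
$t-(t-1)-(n-1)>-n$, so this sum does not decrease. As each carry lowers the sum
of the residues by $n$ from the fixed total $\sum A+\sum B$, the number of
carries does not increase. Hence every matching of greatest weight contains
$(a,b)$, and so does some matching with the fewest carries. Delete $a$ from $A$
and $b$ from $B$, and apply the induction hypothesis.
\end{proof}

\begin{proof}[Proof of \textup{(II)}]
We work in
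\[
K=\mathbb Z[q][x_1,\dots,x_k]\big/\bigl(x_i^n-(-1)^{k-1}q : 1\le i\le k\bigr),
\]
a free $\mathbb Z[q]$-module on the monomials with all exponents less than $n$.
If $\rho/\tau$ is an $n$-rim hook of width $w$, then (H) gives
$\Delta_\rho=(-1)^{k-w}q\,\Delta_\tau$ in $K$: reduce the exponent in one
column, and move that column past $w-1$ others. If $\nu$ is an $n$-core with
$\nu_1\le k$ and $\nu\not\subseteq l\times k$, then $S(\nu)$ contains some
$s\ge n$, and by (H) it also contains $s-n$; so $\Delta_\nu=0$ in $K$.
Comparing with \eqref{rim}, we see that $F\in K$ is the image of
$\sigma_\lambda*\sigma_\mu$ under the $\mathbb Z[q]$-linear map
$\sigma_\nu\mapsto\Delta_\nu$. By \eqref{product}, any power of $q$ dividing
$\sigma_\lambda*\sigma_\mu$ also divides $\Delta_\lambda\Delta_\mu$ in $K$.

Now reduce \eqref{expand} in $K$. If $M$ has $c$ carries, each of its terms
becomes $\sgn(M)\bigl((-1)^{k-1}q\bigr)^c$ times a basis monomial whose
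exponents are the residues of $M$. Take $M$ of greatest weight. By
Lemma~\ref{heavy} it has $m$ carries, and no other matching has the same
multiset of residues. So each of its monomials occurs in
$\Delta_\lambda\Delta_\mu$ with coefficient a nonzero integer times $q^m$.
Therefore $q^{m+1}$ does not divide $\sigma_\lambda*\sigma_\mu$.
\end{proof}

\section{An Example and Further Remarks}

Partial cancellation does occur in the lowest degree. Let $l=3$, $k=2$,
$\lambda=(2,1,1)$ and $\mu=(1,1,1)$. Three partitions contribute, with
$S(\rho)=\{7,1\}$, $\{6,2\}$ and $\{5,3\}$, and \eqref{rim} reads
\[
\sigma_\lambda*\sigma_\mu=-q\sigma_{(2)}+q\sigma_{(2)}+q\sigma_{(1,1)}.
\]
Here $A=\{4,1\}$ and $B=\{4,0\}$. Each of the two matchings has one carry. The
heavier is $\{(4,0),(1,4)\}$, with residues $4$ and $0$, and it gives the first
two terms of
\[
\Delta_\lambda\Delta_\mu=q\,(x_1^4+x_2^4-x_1^3x_2-x_1x_2^3)\in K.
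\]

In Theorem~\ref{yong} the minimum is taken over the partitions that index terms
of \eqref{rim}, as it is in Yong's proof. The condition
$\core_n(\rho)\subseteq l\times k$ cannot be dropped. For $l=k=2$,
$\lambda=(2,1)$ and $\mu=(1,1)$, the $4$-core $\rho=(2,1,1,1)$ has
$c_{\lambda,\mu}^\rho=1$ and $r_4(\rho)=0$, while $\dmin=1$.

Part (I) of Theorem~\ref{carries} has no hypothesis on the core. Since $m=\fd$,
it says that $\rho\supseteq(l+\fd)\times\fd$ whenever $\rho_1\le k$ and
$c_{\lambda,\mu}^\rho\ne0$. This recovers \cite[Corollary~1.4]{Yong} without
the criterion for three rectangles, which we neither use nor reprove. Setting
$q=0$ in Theorem~\ref{fw} recovers the classical fact that the cup product
$\sigma_\lambda\cdot\sigma_\mu$ is nonzero exactly when
$\lambda\cap\rot(\mu)=\emptyset$.

Postnikov \cite{Postnikov} determined the highest power of $q$ in
$\sigma_\lambda*\sigma_\mu$, and proved Yong's conjecture that all intermediate
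powers occur. Our argument does not give these results, because multiplication
by $\Delta$ can raise the highest power. For $l=1$, $k=3$ and
$\lambda=\mu=\emptyset$ the product is $1$, whereas $\Delta^2\in K$ has the
term $2qx_1^2$.

\end{document}
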